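\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\rk}{rk}

\title{On the broadcast time of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{broadcast time} at most $t$ if a message held by any one vertex can reach all the others in $t$ rounds, with each informed vertex calling at most one neighbour per round. How large a planar graph with this property can be is a question going back to Hell and Seyffarth. We prove that the maximum number of vertices is $2^{t-1}+2^{(\gamma+o(1))t}$, where $\gamma=0.7678\ldots$ is an explicit constant. We also find the coefficient of $2^t$ for every proper minor-closed class containing the forests.
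\end{abstract}

\section{Introduction}

\emph{Broadcasting} is a classical model for the spread of information in a network; see \cite{HHL} for a survey. One vertex of a connected graph $G$, the \emph{originator}, holds a message. In each round, every vertex that already has the message may pass it to one neighbour. The \emph{broadcast time} $b(G)$ is the least $t$ such that, whatever the originator, all vertices can be informed in $t$ rounds. The number of informed vertices at most doubles in each round, so a graph with $b(G)\le t$ has at most $2^t$ vertices. Complete graphs and hypercubes attain this bound.

An $n$-vertex graph with $b(G)=\lceil\log_2 n\rceil$ is a \emph{broadcast graph}, and much of the subject asks how sparse such a graph can be. The least number of edges was studied by Farley, Hedetniemi, Mitchell and Proskurowski \cite{FHMP}, and Grigni and Peleg \cite{GP} found its order of magnitude. In 1998, Hell and Seyffarth \cite{HS} considered the cost of planarity. Write
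\[
P(t)=\max\{|V(G)|: G\text{ is planar and } b(G)\le t\}.
\]
They showed that for every $n$ some planar graph on $n$ vertices has broadcast time at most $\lceil\log_2n\rceil+1$, and that $P(t)\ge 2^{t-1}+2^{\lfloor 2t/3\rfloor}+1$. They also derived an upper bound from the existence of a vertex of degree at most five. Evangelista, Harutyunyan and Khanlari \cite{EHK} recently improved the lower bound, and they record the value of $P(t)$ as an open question. For large $t$, the best bounds so far are
\begin{equation}\label{eq:old}
2^{t-1}+2^{\lfloor 3t/4\rfloor-1}\le P(t)\le \tfrac{31}{32}\,2^t+1 .
\end{equation}

We determine both the leading term of $P(t)$ and the exponent of its second term. Let $H$ be the binary entropy function, and let $\gamma=0.7678\ldots$ be the unique solution in $(3/4,5/6)$ of
\[
(2\gamma-1)\,H\!\left(\frac{2-2\gamma}{2\gamma-1}\right)=3\gamma-2 .
\]
Our main result is the following upper bound.

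\begin{thm}\label{thm:upper}
Every planar graph with broadcast time at most $t$ has at most $2^{t-1}+2^{(\gamma+o(1))t}$ vertices.
\end{thm}

The exponent $3/4$ in \eqref{eq:old} is not the truth either. By discarding a small set of badly placed vertices, we obtain graphs that match Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:lower}
There are planar graphs with broadcast time at most $t$ and at least $2^{t-1}+2^{(\gamma-o(1))t}$ vertices.
\end{thm}

Together, the two theorems give
\[
P(t)=2^{t-1}+2^{(\gamma+o(1))t}.
\]
In particular, a planar broadcast graph on $n$ vertices exists for at most $N^{\gamma+o(1)}$ of the integers $n\le N$. For every other $n$, the extra round used by Hell and Seyffarth is necessary.

The coefficient $1/2$ is a case of a general formula. Let $J_k(F)$ be the graph obtained from $F$ by adding $k$ pairwise non-adjacent vertices, each joined to every vertex of $F$.

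\begin{thm}\label{thm:minor}
Let $\mathcal C$ be a proper minor-closed class containing all forests, and let $k$ be the largest integer such that $J_k(F)\in\mathcal C$ for every forest $F$. There is $c>0$ such that the largest graph in $\mathcal C$ with broadcast time at most $t$ has
\[
(1-2^{-k})\,2^t+O\bigl(2^{(1-c)t}\bigr)
\]
vertices.
\end{thm}

For example, $k=r-3$ for $K_r$-minor-free graphs ($r\geq3$), and $k=w-1$ for graphs of treewidth at most $w$. For series-parallel graphs, and for the graphs on any fixed surface, $k=1$.

\subsection{Organization}
Section~2 gives the constructions, proving Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:minor}. Section~3 proves Theorem~\ref{thm:upper} with the help of three lemmas, the last of which also gives the upper bound in Theorem~\ref{thm:minor}. The one substantial outside ingredient is a bound on weak colouring numbers from \cite{HOQRS}. Section~4 lists some remaining questions.

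\subsection{Notation}
Logarithms are to base $2$, and $|G|$ is the number of vertices of $G$. In a rooted tree $T$, the subtree formed by the descendants of $u$, including $u$, is $T_u$. The \emph{branches} of $T$ are the trees $T_u$ with $u$ a child of the root.

The \emph{binomial tree} $B_0$ is a single vertex. The tree $B_d$ consists of two copies of $B_{d-1}$, its \emph{halves}, and an edge between their roots, one of which becomes the root of $B_d$. The branches of $B_d$ are thus $B_{d-1},\dots,B_0$. The \emph{cells} of $B_d$ are $B_d$ itself and, recursively, the cells of its halves. The cells with $2^j$ vertices are the \emph{$j$-cells}. They partition $B_d$, and contracting them gives $B_{d-j}$. For $d\ge1$, a path in $B_d$ has at most $2d$ vertices.

The root of $B_d$ can inform the whole tree in $d$ rounds: each vertex calls its children in decreasing order of their numbers of descendants. A \emph{$t$-tree} is a rooted tree that embeds in $B_t$ with root mapped to root. Thus $b(G)\le t$ if and only if every vertex is the root of a spanning $t$-tree of $G$. In a $t$-tree, the $i$th largest branch has at most $2^{t-i}$ vertices, a vertex at depth $i$ has at most $2^{t-i}$ descendants, and no vertex has more than $t$ children.

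\section{The Construction}

Our graphs are built from binomial trees with added shortcut edges, an idea already present in the accelerated binomial graphs of \cite{EHK}. We also delete the vertices that remain far from the root. Without this step we would only recover the exponent $3/4$.

\begin{fact}\label{fact:hub}
Let $z$ be a new vertex joined to every vertex of $B_j$, and let $u\in V(B_j)$. Then $z$ can inform $B_j-u$ in $j$ rounds without using $u$.
\end{fact}
\begin{proof}
The maximal cells avoiding $u$ are copies of $B_{j-1},\dots,B_0$. In round $i$, let $z$ call the root of the copy of $B_{j-i}$, which then informs its own cell.
\end{proof}

The \emph{leg} of a binomial tree is the path from the root to a leaf that always moves to the child with the most descendants. For $d\ge1$, the \emph{spine} of $B_d$ is the path formed by the legs of its two halves and the edge between their roots. The spine of $B_0$ is its only vertex.

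For $j<d$, the spine of $B_d$ meets exactly $2(d-j)$ of the $j$-cells. The components left by deleting the spine are the maximal cells avoiding it. For $0\le j\le d-2$, the number of these isomorphic to $B_j$ is therefore
\begin{equation}\label{eq:comp}
4(d-j-1)-2(d-j)=2(d-2-j),
\end{equation}
and there are no larger ones.

Give \emph{level} $1$ to the vertices of the spine of $B_d$, level $2$ to the vertices of the spines of the remaining components, and so on. Let $D(d,s)$ be the number of vertices of level greater than $s$. Define
\[
\varphi(\alpha)=
\begin{cases}
(2\alpha-1)H\bigl(\frac{2-2\alpha}{2\alpha-1}\bigr)+2-3\alpha, & 3/4\le\alpha\le5/6,\\
1-\alpha, & 5/6\le\alpha<1.
\end{cases}
\]
This function is concave on $[3/4,5/6]$, with $\varphi(3/4)=-1/4$ and $\varphi(5/6)=1/6$. So it has a unique zero $\gamma$, and it is negative on $(3/4,\gamma)$ and positive on $(\gamma,1)$.

\begin{lem}\label{lem:count}
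Fix $\alpha\in(3/4,1)$. If $d=\alpha t+o(t)$ and $s=(1-\alpha)t+o(t)$, then
\[
2^{s-d}D(d,s)=2^{\varphi(\alpha)t+o(t)}.
\]
\end{lem}
\begin{proof}
We have $D(d,0)=2^d$, and \eqref{eq:comp} gives $D(d,s)=\sum_{j=0}^{d-2}2(d-2-j)D(j,s-1)$ for $s\ge1$. Hence
\[
\sum_{d\ge0}D(d,s)x^d=\frac1{1-2x}\left(\frac{2x^3}{(1-x)^2}\right)^{s},
\qquad\text{so}\qquad
D(d,s)=\sum_{i=3s}^{d}2^{d+s-i}\binom{i-s-1}{2s-1}.
\]
The ratio of term $i+1$ to term $i$ is $(i-s)/(2(i-3s+1))$, which is at least $1$ exactly when $i\le5s-2$. Thus the term with $i=\min\{d,5s-1\}$ is largest, and it is within a factor $d$ of the sum. For $\alpha<5/6$ this term is $2^s\binom{d-s-1}{2s-1}$, and for $\alpha\ge5/6$ it is $2^{d+o(t)}$. The entropy estimate for binomial coefficients finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\alpha\in(3/4,\gamma)$, let $t$ be large, and put $d=\lfloor\alpha t\rfloor$ and $s=t-1-d$. We form a \emph{module} from $B_d$, with root $r$, as follows.
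\begin{enumerate}
\item Delete all vertices of level greater than $s$. Also delete the child of $r$ that is a leaf of $B_d$.
\item Join $r$ to every other vertex of level $1$.
\item For each remaining spine of level $j\ge2$, join all its vertices to the parent of its top vertex. This parent has level $j-1$.
\end{enumerate}
Every vertex of the module is within distance $s$ of $r$, and $r$ can inform the module in $d$ rounds. An outside vertex joined to the whole module can also inform it in $d$ rounds: it makes the $d-1$ calls that $r$ would make, and then calls $r$.

Take $2^s$ \emph{main} modules and connect their roots to form a copy of $B_s$. Add one \emph{spare} module. The resulting graph is obtained from a forest by repeatedly attaching fans at single vertices, so it is outerplanar. Adding a vertex $z$ joined to everything therefore gives a planar graph $G$.

Suppose the originator $v$ lies in a module $K$. Let $u$ be the root of $K$ if $K$ is main, and the root of any main module otherwise. We broadcast as follows.
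\begin{enumerate}
\item In round $1$, the vertex $v$ calls $z$.
\item In the next $s$ rounds, the message travels inside $K$ from $v$ to the root of $K$. Meanwhile, by Fact~\ref{fact:hub}, $z$ informs all main roots other than $u$.
\item Exactly one module now has an uninformed root. In the last $d$ rounds, $z$ informs that module, and every other module is informed by its root.
\end{enumerate}
If the originator is $z$, it calls any vertex $v$ in round $1$, and we continue in the same way. Hence $b(G)\le t$.

Since $\varphi(\alpha)<0$, Lemma~\ref{lem:count} gives $2^s(D(d,s)+1)=o(2^d)$. Therefore
\[
|G|\ge(2^s+1)\bigl(2^d-D(d,s)-1\bigr)=2^{t-1}+(1-o(1))2^d .
\]
The theorem follows, as $\alpha$ can be arbitrarily close to $\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minor}]
We may assume $t>k\ge1$. For $1\le i\le k$, let $F_i$ be $B_{t-i}$ with a non-root leaf $x_i$ removed, and let $F$ be the disjoint union of the $F_i$. Then $J_k(F)$ has $(1-2^{-k})2^t$ vertices. Call its added vertices $z_1,\dots,z_k$.

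An originator $v$ in $F$ calls $z_i$ in round $i$. Then $z_i$ informs $F_i-v$ in $t-i$ rounds by Fact~\ref{fact:hub}. Here we take $u=v$ and omit the call to $x_i$ if $v\in V(F_i)$, and we take $u=x_i$ otherwise. An originator outside $F$ is, by symmetry, $z_1$. It calls a vertex $v$ of $F$ in round $1$, and we continue as before.
\end{proof}

\section{The Proof of Theorem~\ref{thm:upper}}

We need three lemmas. The first says that spines are the best paths to remove from a binomial tree. A \emph{step} applied to a forest deletes from each component the vertices of one path, possibly empty.

\begin{lem}\label{lem:spine}
Let $F$ be a subtree of $B_d$. If all vertices of $F$ can be deleted in $s$ steps, then $2^d-|F|\ge D(d,s)$.
\end{lem}
\begin{proof}
For a forest $E$, let $\rho(E,s)$ be the least number of vertices that can remain after $s$ steps. This is additive over components, and it has two further properties.
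\begin{enumerate}
\item[(a)] If $E'$ is a subgraph of $E$, then $\rho(E',s)\le\rho(E,s)$. Indeed, the steps for $E$ restrict to steps for $E'$, because a path in a forest meets each subtree in a path.
\item[(b)] If $E'$ is a subtree of a tree $E$, then $\rho(E,s)\le\rho(E',s)+|E|-|E'|$. Indeed, the steps for $E'$ are valid in $E$, because for any set $X$ distinct components of $E'-X$ lie in distinct components of $E-X$.
\end{enumerate}
By (b), it is enough to prove $\rho(B_d,s)\ge D(d,s)$. We use induction on $s$, the cases $s=0$ and $d=0$ being trivial.

Let $P$ be the path deleted in the first step, and let $E$ be the forest obtained from $B_d$ by deleting its spine. For $j<d$, contracting the $j$-cells turns $P$ into a path in $B_{d-j}$, so $P$ meets at most $2(d-j)$ of them. Thus, for every $j<d$, at least as many $j$-cells avoid $P$ as avoid the spine.

We can therefore place the components of $E$ greedily, largest first, on disjoint cells avoiding $P$. To see this, note that the components with at least $2^j$ vertices occupy, in total, exactly as many $j$-cells as avoid the spine. So $B_d-P$ contains a copy of $E$. By (a), additivity and induction,
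\[
\rho(B_d-P,s-1)\ge\rho(E,s-1)\ge\sum_{j=0}^{d-2}2(d-2-j)D(j,s-1)=D(d,s).\qedhere
\]
\end{proof}

The second lemma controls how the bulk of a planar graph attaches to a small set of vertices. It is used for this purpose by Gir\~ao, M\'esz\'aros, Popielarz and Snyder \cite[Lemma~3.5]{GMPS}.

\begin{lem}\label{lem:bip}
In a bipartite planar graph with parts $X$ and $Y$, at most $2|Y|$ vertices of $X$ have degree at least $3$.
\end{lem}
\begin{proof}
If there are $m$ such vertices, Euler's formula gives $3m\le2(m+|Y|)$.
\end{proof}

The third lemma shows that few vertices can start many large, disjoint broadcasts. Given a linear order of $V(G)$, let $W_t(x)$ be the set of vertices $u$ such that $u$ is the least vertex of some $x$--$u$ path of length at most $t$. We use the following theorem of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz.

\begin{thm}[\cite{HOQRS}]\label{thm:wcol}
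Let $h\ge4$ and $t\ge1$. Every $K_h$-minor-free graph has a vertex order in which $|W_t(x)|\le\binom{t+h-2}{h-2}(h-3)(2t+1)$ for every vertex $x$.
\end{thm}

Call a vertex \emph{$(j,m)$-rich} if it is the root of a $t$-tree in $G$, not necessarily spanning, that has $j$ branches with at least $m$ vertices each. The proof below uses a random partition in the manner of colour-coding \cite{AYZ}. Its use of distance layers is related to the theorem that graphs excluding an apex-forest as a minor have bounded layered pathwidth \cite{DEJMW}.

\begin{lem}\label{lem:rich}
For all integers $k\ge0$, $q\ge1$ and every $\eta>0$, there is $c>0$ such that the following holds for all large $t$. If $b(G)\le t$ and $G$ has no $J_{k+1}(B_q)$ minor, then at most $2^{\eta t}$ vertices of $G$ are $(k+1,2^{(1-c)t})$-rich.
\end{lem}
\begin{proof}
Let $c$ be small, put $m=2^{(1-c)t}$, and let $A$ be the set of $(k+1,m)$-rich vertices. By Theorem~\ref{thm:wcol}, we can order $V(G)$ so that $|W_t(x)|\le w$ for all $x$, where $w=t^{O(1)}$. Let $S$ be the set of vertices that lie in $W_t(x)$ for at least $m/w$ vertices $x$. Since $|G|\le2^t$, we have $|S|\le w^22^{ct}$. Put $L=\lfloor ct+\log w\rfloor$.

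Take $v\in A\setminus S$, and a branch with at least $m$ vertices in a $t$-tree witnessing that $v$ is rich. For each $x$ in the branch, the least vertex of the tree path from $v$ to $x$ lies in $W_t(v)\cap W_t(x)$. Some vertex $u$ arises in this way for at least $m/w$ choices of $x$. Then $u\in S$, so $u\ne v$, and $u$ lies in the branch. It has at least $m/w$ descendants, so its depth is at most $L$. Hence there are paths $P_0(v),\dots,P_k(v)$ from $v$ to $S$, each of length at most $L$, that pairwise meet only in $v$.

Partition $V(G)$ uniformly at random into sets $H_0,\dots,H_k$. With probability at least $(k+1)^{-(k+1)L}$, the path $P_j(v)-v$ lies in $H_j$ for every $j$. So, if $A\setminus S$ is non-empty, we can fix a partition, vertices $s_0,\dots,s_k\in S$ and a set $A'\subseteq A\setminus S$ with
\begin{equation}\label{eq:Aprime}
|A'|\ge\frac{|A\setminus S|}{|S|^{k+1}(k+1)^{(k+1)L}},
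\end{equation}
such that $P_j(v)-v$ lies in $H_j$ and ends at $s_j$ for all $v\in A'$ and all $j$.

Fix a spanning $t$-tree $T$ of $G$, and regard it as a subtree of $B_t$. For each cell $Q$, the intersection $T\cap Q$ is empty or is a subtree containing the root of $Q$. Define the \emph{rank} $\rk(Q)$ as follows. A cell missing $A'$ has rank $-1$, and a cell meeting $A'$ has rank at least $0$. For $i\ge0$, a cell has rank at least $i+1$ if and only if it contains a cell, possibly itself, both of whose halves have rank at least $i$.

\begin{claim}\label{cl:rank}
The rank of $B_t$ is less than $p=(q+1)((k+1)L+1)$.
\end{claim}
\begin{proof}
Suppose not. Let $\ell_j(x)$ be the least length of an $x$--$s_j$ path whose vertices other than $x$ all lie in $H_j$, or $\infty$ if there is none. For a cell $Q$ meeting $A'$, put
\[
\mu_j(Q)=\min\{\ell_j(x):x\in V(T\cap Q)\},\qquad \mu(Q)=\sum_{j=0}^k\mu_j(Q).
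\]
Then $0\le\mu_j(Q)\le L$, and $\mu_j$ does not decrease on passing to a subcell.

Among the cells meeting $A'$, choose $Q$ to maximize $\rk(Q)+(q+1)\mu(Q)$. Comparison with $B_t$ gives $\rk(Q)\ge q+1$. Call a cell $Q'\subseteq Q$ \emph{good} if $\rk(Q')\ge\rk(Q)-q$. For a good cell, maximality gives $(q+1)(\mu(Q')-\mu(Q))\le q$, so $\mu_j(Q')=\mu_j(Q)$ for every $j$. There are two disjoint good cells, and $\ell_j$ vanishes only at $s_j$, so $\mu_j(Q)\ge1$.

It follows that the sets
\[
Y_j=\{y\in H_j:\ell_j(y)<\mu_j(Q)\}\qquad(0\le j\le k)
\]
are non-empty and connected, and are disjoint from each other and from $Q$. For every good cell $Q'$, the tree $T\cap Q'$ has a neighbour in every $Y_j$.

We now show by induction on $i\le q$ that, if $Q'\subseteq Q$ has rank at least $\rk(Q)-q+i$, then $T\cap Q'$ contains a minor model of $B_i$ with two properties. Each branch set contains the intersection of $T$ with a good cell, and the branch set of the root contains the root of $Q'$. For $i=0$, take all of $T\cap Q'$. For $i\ge1$, take a cell $Q''\subseteq Q'$ whose halves both have rank at least $\rk(Q)-q+i-1$. The models of $B_{i-1}$ in these halves, with the edge between their roots, form a model of $B_i$. Now extend the root branch set along the tree path from the root of $Q''$ to the root of $Q'$.

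The model of $B_q$ in $T\cap Q$ and the sets $Y_0,\dots,Y_k$ give a $J_{k+1}(B_q)$ minor in $G$, a contradiction.
\end{proof}

A $j$-cell of rank less than $r$ contains at most $\sum_{i<r}\binom ji$ vertices of $A'$. This is clear if $j=0$ or $r=0$. Otherwise both halves have rank less than $r$ and one has rank less than $r-1$, so it follows by induction from Pascal's identity. With \eqref{eq:Aprime} and Claim~\ref{cl:rank}, this gives
\[
|A|\le|S|+|S|^{k+1}(k+1)^{(k+1)L}\sum_{i<p}\binom ti ,
\]
an inequality that also holds if $A\subseteq S$. Both $\log|S|$ and $L$ are at most $(c+o(1))t$, and $p=((q+1)(k+1)c+o(1))t$. So the right-hand side is at most $2^{\eta t}$ when $c$ is small and $t$ is large.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minor}]
Every forest is a subgraph of a binomial tree, so $J_{k+1}(B_q)\notin\mathcal C$ for some $q\ge1$. Let $G\in\mathcal C$ have $b(G)\le t$, and apply Lemma~\ref{lem:rich} with $\eta=1/2$. If $|G|>2^{t/2}$, then some vertex is not $(k+1,2^{(1-c)t})$-rich. A spanning $t$-tree rooted there shows that
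\[
|G|\le1+\sum_{i=1}^k2^{t-i}+t\,2^{(1-c)t}.
\]
The theorem follows after decreasing $c$.
\end{proof}

We turn to Theorem~\ref{thm:upper}, and first outline the argument. If a planar graph has more than $2^{t-1}$ vertices and broadcast time at most $t$, then almost every originator must send most of its broadcast through a neighbour in a very small set $Z$. It must also send a second, disjoint part of the broadcast far away. We fix a spanning tree $T$ that nearly fills one half of $B_t$. Below the top of $T$, each subtree is completely joined to one vertex of $Z$, and each of its vertices has a short route to the top avoiding that vertex. Planarity then forces the subtree to disappear in few steps. By Lemma~\ref{lem:spine}, this means that $T$ misses too many vertices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that for some $\varepsilon>0$ and infinitely many $t$ there is a planar graph $G$ with $b(G)\le t$ and $n=|G|\ge2^{t-1}+2^{(\gamma+\varepsilon)t}$. All asymptotics are taken along these $t$. Adding edges does not increase the broadcast time, so we may assume that $G$ is a triangulation, and hence $2$-connected. Since $J_2(B_3)$ contains $K_{3,3}$, Lemma~\ref{lem:rich} applies with $k=1$ and $q=3$.

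For each vertex $v$, fix a spanning $t$-tree $T^v$ rooted at $v$. Let $a(v)$ be the root of a largest branch, and let $R(v)$ be the number of vertices outside that branch. Then $R(v)\ge n-2^{t-1}$. Put $R=\min_vR(v)$. By Lemma~\ref{lem:rich} with $\eta=1/2$, there is a constant $c>0$ such that some vertex is not $(2,2^{(1-c)t})$-rich, and so $R\le1+t2^{(1-c)t}$. Passing to a subsequence, we may assume that
\[
R=2^{\alpha t+o(t)}\qquad\text{for some }\alpha\in(\gamma,1).
\]

Let $Z$ be the set of $(2,2^{t-4}/t)$-rich vertices. Applying Lemma~\ref{lem:rich} with arbitrarily small $\eta$ shows that $|Z|=2^{o(t)}$.

\begin{claim}\label{cl:dom}
If $v\notin Z$, then $a(v)\in Z$.
\end{claim}
\begin{proof}
A $t$-tree whose root is outside $Z$ has at most $1+(t-1)2^{t-4}/t\le2^{t-4}$ vertices outside a largest branch. So the branch of $T^v$ at $a(v)$ has more than $2^{t-1}-2^{t-4}$ vertices. This branch is a $(t-1)$-tree. If $a(v)\notin Z$, it has at most $2^{t-2}+2^{t-4}$ vertices, a contradiction.
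\end{proof}

Choose $v_0$ with $R(v_0)=R$, and let $T=T^{v_0}$. Call a set of vertices \emph{closed} if it contains all ancestors in $T$ of its members. The closure of a set $X$ has at most $(t+1)|X|$ vertices. If $X$ is non-empty and closed, then $T-X$ has at most $t|X|$ components, each of the form $T_u$.

\begin{claim}\label{cl:W}
There is a closed set $W\supseteq Z$ with $|W|=2^{o(t)}$ such that:
\begin{enumerate}
\item[(i)] $G[U\setminus\{z\}]$ is connected for every closed $U\supseteq W$ and every $z\in Z$;
\item[(ii)] for each component $K$ of $T-W$, there is $z_K\in Z$ with $a(v)=z_K$ for all $v\in V(K)$.
\end{enumerate}
\end{claim}
\begin{proof}
For $z\in Z$, the forest $T-z$ has at most $t+1$ components. Since $G-z$ is connected, we can choose at most $t$ of its edges that join them into a tree. Let $W_0$ be the closure of the set consisting of $Z$, the children of vertices of $Z$, and the ends of all the chosen edges. Then $|W_0|=2^{o(t)}$. A closed set containing $W_0$ meets each component of $T-z$ in a non-empty subtree, and the chosen edges join these subtrees. So (i) holds whenever $W\supseteq W_0$.

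Call $u\notin W_0$ \emph{mixed} if $T_u$ has at least two neighbours in $Z$. Let $M$ be the set of mixed vertices with no other mixed descendant. The trees $T_u$ with $u\in M$ are disjoint, and at most $t|W_0|$ of them are whole components of $T-W_0$. Contract each of the others to a vertex. In every component of $T-W_0$ containing one of them, also contract the remaining subtree to a vertex. Each contracted $T_u$ is now adjacent to two vertices of $Z$ and to one contracted remainder. By Lemma~\ref{lem:bip},
\[
|M|\le t|W_0|+2(|Z|+t|W_0|)=2^{o(t)}.
\]
Let $W$ be the closure of $W_0\cup M$. It contains every mixed vertex, so each component of $T-W$ has at most one neighbour in $Z$. Now (ii) follows from Claim~\ref{cl:dom}.
\end{proof}

In particular, $z_K$ is adjacent to every vertex of $K$. We use the following consequence twice.

\begin{claim}\label{cl:path}
Let $K'$ be a subtree of a component $K$ of $T-W$, and let $Y$ be a connected set of vertices of $G$ avoiding $K'$ and $z_K$. Then the vertices of $K'$ with a neighbour in $Y$ lie on one path of $K'$.
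\end{claim}
\begin{proof}
Otherwise the smallest subtree containing them has three leaves, each with a neighbour in $Y$. Deleting these leaves from that subtree gives a tree adjacent to all three. This tree, the set $Y$ and the vertex $z_K$, together with the three leaves, form a $K_{3,3}$ minor.
\end{proof}

Now put
\[
\beta=(2t^2+1)|W|,\qquad d=\Bigl\lfloor\log\frac{R}{2t\beta}\Bigr\rfloor,\qquad s=\Bigl\lfloor t-\log\frac{R}{2\beta}\Bigr\rfloor .
\]
Then $d=\alpha t+o(t)$ and $s=(1-\alpha)t+o(t)$. Let $U=W\cup\{u:|T_u|>2^d\}$, which is a closed set.

\begin{claim}\label{cl:short}
Every vertex $v\notin U$ is joined to $U$ by a path of length at most $s$ in $G-a(v)$.
\end{claim}
\begin{proof}
Let $C$ be the component of $G-U$ containing $v$, and let $N\subseteq U$ be its set of neighbours. For each component $K$ of $T-W$, the set $U$ induces a subtree of $K$, possibly empty. By Claim~\ref{cl:path} with $Y=V(C)$, at most $2t$ vertices of $N$ lie in $K$. Hence $|N|\le|W|+2t\cdot t|W|=\beta$.

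The set $V(C)$ is a union of components of $T-U$. Each of these has at most $2^d$ vertices, and its root is a child of a vertex of $N$. So $|C|\le t\beta2^d\le R/2$.

Delete from $T^v$ the branch at $a(v)$. The remaining tree has at least $R$ vertices, of which at least $R/2$ are outside $C$. Each of these descends, in that tree, from a vertex of $N$. So some vertex of $N$ has at least $R/(2\beta)$ descendants there, and its depth is at most $s$.
\end{proof}

\begin{claim}\label{cl:steps}
Every subtree $F$ of $T-U$ can be deleted in $s$ steps.
\end{claim}
\begin{proof}
Let $K$ be the component of $T-W$ containing $F$, and let $z=z_K$. For $x\ne z$, let $f(x)$ be the distance from $x$ to $U\setminus\{z\}$ in $G-z$. By Claims~\ref{cl:W}(ii) and~\ref{cl:short}, we have $1\le f\le s$ on $F$.

Suppose that before step $j$ all remaining vertices have $f\ge j$. The set $Y=\{x\ne z:f(x)<j\}$ is connected, by Claim~\ref{cl:W}(i). Every vertex with $f=j$ has a neighbour in $Y$. By Claim~\ref{cl:path}, the vertices with $f=j$ in each remaining component lie on one path, and we delete these paths in step $j$. After step $s$, nothing remains.
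\end{proof}

It remains to count. Regard $T$ as a subtree of $B_t$, and let $B\cong B_{t-1}$ be the largest branch of $B_t$. The largest branch of $T$ has $n-R>2^{t-1}-R>2^{t-2}$ vertices. So it lies in $B$, and $T$ misses fewer than $R$ vertices of $B$.

From each $(d+1)$-cell of $B$, take the half that does not contain its root. This gives $2^{t-2-d}$ disjoint $d$-cells, each consisting of a vertex and all its descendants in $B_t$. Since $|W|=2^{o(t)}$ and $\alpha<1$, at least $2^{t-3-d}$ of them avoid $W$.

For such a cell $Q$, the intersection $T\cap Q$ is empty or is a tree $T_u$ with at most $2^d$ vertices. It therefore avoids $U$. By Claim~\ref{cl:steps} and Lemma~\ref{lem:spine}, $T$ misses at least $D(d,s)$ vertices of $Q$. Hence
\[
2^{t-3-d}D(d,s)\le R .
\]
As $t-d=s+o(t)$ and $R=2^{d+o(t)}$, this says that $2^{s-d}D(d,s)\le2^{o(t)}$. Lemma~\ref{lem:count} now gives $\varphi(\alpha)\le0$, contradicting $\gamma<\alpha<1$.
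\end{proof}

\section{Final Remarks and Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine $P(t)-2^{t-1}$ up to a factor $2^{o(t)}$. In the upper bound, the main loss comes from the estimate $|Z|=2^{o(t)}$, and a sharper form of Lemma~\ref{lem:rich} would reduce it.

\begin{problem}
Find the order of magnitude of $P(t)-2^{t-1}$.
\end{problem}

For other minor-closed classes, Theorem~\ref{thm:minor} shows that the error term is exponentially smaller than $2^t$, but does not give its exponent. Claim~\ref{cl:path}, which is what leads to the constant $\gamma$, depends on excluding $K_{3,3}$. Classes with $k=0$, such as the outerplanar graphs, are of particular interest, since there the error term is the whole answer.

\begin{problem}
Determine the exponential growth rate of the error term in Theorem~\ref{thm:minor} for outerplanar graphs, and for $K_r$-minor-free graphs with $r\ge4$.
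\end{problem}

\end{document}
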